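\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Fourier eigenfunctions with forced roots]{On a conjecture by Cohn and Miller on Fourier eigenfunctions with forced roots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In their work on sphere packing bounds, Cohn and Miller studied Fourier eigenfunctions on $\mathbb{R}^n$ of the form polynomial times Gaussian with forced simple roots at the radii $\sqrt2,\sqrt4,\dots,\sqrt{2k}$. They conjectured that these converge as $k\to\infty$. We prove this, and determine the limit, except for one of the two eigenvalues in those dimensions where there are cusp forms of weight~$n/2$. In the remaining cases we prove convergence along a set of integers~$k$ of density one.
\end{abstract}

\maketitle

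\section{Introduction}

In their study of the Cohn--Elkies bound for sphere packings~\cite{CoEl03}, Cohn and Miller~\cite{CoMi16} considered the following interpolation problem. Fix a dimension $n\geq1$ and $\varepsilon\in\{0,1\}$, and put $\kappa=n/2$. If $L_m=L_m^{(\kappa-1)}$ denotes the Laguerre polynomial, then $L_m(2\pi|x|^2)e^{-\pi|x|^2}$ is an eigenfunction of the Fourier transform on $\mathbb{R}^n$, with eigenvalue $(-1)^m$. By counting dimensions, for every~$k$ there is a non-zero eigenfunction
\begin{equation}\label{eq:gk}
  g_k(x)=e^{-\pi|x|^2}\sum_{j=0}^k c_{k,j}L_{2j+\varepsilon}(2\pi|x|^2)
\end{equation}
that vanishes for $|x|=\sqrt2,\sqrt4,\dots,\sqrt{2k}$. On the basis of numerical evidence, Cohn and Miller conjectured that, after normalization, $g_k$ converges to a non-zero function, locally uniformly in $|x|\in\mathbb{C}$. For $4\mid n$ and $\varepsilon\not\equiv n/4\pmod 2$ they also guessed the limit. For instance, for $n=4$ and $\varepsilon=0$ it should be
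\begin{equation}\label{eq:n4}
  \frac{\sin(\pi|x|^2/2)}{\pi|x|^2/2}\,e^{-\pi\sqrt3|x|^2/2}.
\end{equation}

The problem is a model for the analogous one with double roots, which was designed to approximate the optimal functions in dimensions $8$ and~$24$. Those functions were constructed by other means, namely as integral transforms of modular forms, by Viazovska~\cite{Vi17} and by Cohn, Kumar, Miller, Radchenko and Viazovska~\cite{CKMRV17}. See Radchenko and Viazovska~\cite{RaVi19} for a related construction with simple roots. These papers do not deal with the finite interpolation problems, and we know of no earlier proof of the convergence of~\eqref{eq:gk} in any dimension.

To state our result, let $\rho=e^{2\pi i/3}$, let $\Gamma$ be the arc of the unit circle from $\rho$ through~$i$ to $\rho+1$, and put
\[
  b=\frac{n-4+12\varepsilon}{8}.
\]
If $b$ is not a positive integer, define
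\begin{equation}\label{eq:lim1}
  g(x)=\mathrm{f.p.}\int_\Gamma E_6(\tau)^\varepsilon E_4(\tau)^{-b}e^{\pi i\tau|x|^2}d\tau .
\end{equation}
Here $E_4$ and $E_6$ are the Eisenstein series, and the power of $E_4$ is positive at~$i$. The integral converges for $b<1$. In general, f.p.\ is Hadamard's finite part: we stop at distance $\eta$ from the endpoints and take the constant term of the expansion in powers of~$\eta$. If $b$ is a positive integer, define
\begin{equation}\label{eq:lim2}
  g(x)=\sin(\pi|x|^2/2)\,e^{-\pi\sqrt3|x|^2/2}\,L_m(\pi\sqrt3|x|^2),
\end{equation}
where $m\in\{0,1,2\}$ and $m\equiv-n\pmod 3$.

\begin{theorem}\label{thm:main}
The function $g$ is not identically zero. For any choice of the functions~\eqref{eq:gk}, there are constants $t_k$ such that $t_kg_k\to g$, locally uniformly in $|x|\in\mathbb{C}$,
\begin{itemize}
\item[(i)] as $k\to\infty$, if $b\notin\{4,5,6,\dots\}$;
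\item[(ii)] as $k\to\infty$ in a set of density one, if $b\in\{4,5,6,\dots\}$.
\end{itemize}
\end{theorem}

Part~(i) proves the conjecture for both eigenvalues if $n<24$, if $n=28$, or if $4\nmid n$, and for one eigenvalue in every other dimension. The case $b=0$ of~\eqref{eq:lim1} is~\eqref{eq:n4}, and~\eqref{eq:lim2} gives the other elementary limits. In part~(ii), where $n=24,32,36,40,\dots$ and $\varepsilon\not\equiv n/4\pmod2$, we fall short of the full conjecture by a set of indices of density zero. These are the cases in which cusp forms of weight~$\kappa$ impose linear relations on the values of~$g_k$.

In Section~\ref{se:contour} we write $g_k$ as a contour integral and use a conformal map to remove the exponential growth from the integrand. Section~\ref{se:limits} classifies the possible limits of the integrand, on the original scale and on the scale $k^{-2/3}$ around~$\rho$. The cusp forms are handled in Section~\ref{se:saddle} by the saddle point method. In Section~\ref{se:corners} a compactness argument combines these results. We close with comments on the exceptional indices.

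\section{Contour integrals and a conformal map}\label{se:contour}

We write $g_k(x)=G_k(v)$ and $g(x)=G(v)$, where $v=|x|^2/2$. Thus
\begin{equation}\label{eq:roots}
  G_k(1)=\dots=G_k(k)=0.
\end{equation}
Let $r=\lfloor(b-1)/3\rfloor$ if $b$ is a positive integer, and $r=0$ otherwise, so that case~(ii) of the theorem means $r\geq1$. Throughout,
\begin{gather*}
  p=b-3r>-1,\qquad \beta=-p-2<0,\qquad \gamma=p/2,\\
  \omega=e^{-2\pi i/3},\qquad \mu=e^{-2\pi ib/3}=e^{-2\pi ip/3},\qquad N=k+1.
\end{gather*}
We call $\rho$ and $\rho+1$ the corners, and put $d(\tau)=\min(1,|\tau-\rho|,|\tau-\rho-1|)$.

With $w=(\tau-i)/(\tau+i)$, the generating function of the Laguerre polynomials reads
\[
  e^{-2\pi v}\sum_{m\geq0}L_m(4\pi v)w^m=(1-w)^{-\kappa}e^{2\pi i\tau v}.
\]
By Cauchy's formula, there is a constant $C_\kappa\neq0$ with
\begin{equation}\label{eq:laguerre}
  e^{-2\pi v}L_m(4\pi v)=C_\kappa\oint(1-i\tau)^{\kappa-2}w^{-m-1}e^{2\pi i\tau v}d\tau,
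\end{equation}
where the contour encircles~$i$. Hence $G_k(v)=\oint A_k(\tau)e^{2\pi i\tau v}d\tau$, where
\[
  A_k(\tau)=(1-i\tau)^{\kappa-2}\tilde A_k(\tau),\qquad
  \tilde A_k=C_\kappa\sum_{j=0}^kc_{k,j}w^{-2j-\varepsilon-1}.
\]
The function $\tilde A_k$ is holomorphic on the Riemann sphere except at~$i$, and it vanishes at~$-i$. Let $S\tau=-1/\tau$. Since $w(S\tau)=-w(\tau)$, we have $A_k|S=A_k$ in the upper half-plane~$\mathbb{H}$, where $|S$ is the involution
\[
  (F|S)(\tau)=(-1)^{1+\varepsilon}(\tau/i)^{\kappa-2}F(-1/\tau).
\]

Now consider the half-strip below~$\Gamma$,
\[
  \Omega=\big\{\tau\in\mathbb{C}:|\Re\tau|<\tfrac12,\ \Im\tau<\sqrt{1-(\Re\tau)^2}\big\}.
\]
Its left half is a circular triangle with vertices $-i\infty,\rho,i$ and angles $0,2\pi/3,\pi/2$. Let $J$ map this triangle conformally onto a half-plane, sending the vertices to $0,1,\infty$. By the reflection principle, $J$ maps $\Omega$ conformally onto $\mathbb{C}\setminus[0,\infty)$. It continues across the vertical sides with $J(\tau+1)=J(\tau)$, and across the open arc with $J(S\tau)=J(\tau)$. We have $0<J<1$ on the open vertical sides and $J>1$ on the open arc, with a double pole at~$i$. As a function of $Q=e^{-2\pi i\tau}$, the map $J$ is conformal from a simply connected domain $\Omega^*$ onto $\mathbb{C}\setminus[1,\infty)$, and it vanishes at $Q=0$.

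Near $\rho$ we use the coordinate $\zeta=c_0(\tau-\rho)/(\tau-\bar\rho)$, with $\zeta>0$ on the open arc. There $\Omega$ is the sector $-2\pi/3<\arg\zeta<0$, so $J$ is a conformal function of $\zeta^{3/2}$. We fix $|c_0|$ by
\begin{equation}\label{eq:Jloc}
  \log J=\tfrac23\zeta^{3/2}\big(1+O(\zeta^{3/2})\big).
\end{equation}
For $0\leq\arg\zeta\leq2\pi/3$ this describes the continuation of $J$ by~$S$, and for $-4\pi/3\leq\arg\zeta\leq-2\pi/3$ it describes the periodic continuation. Put
\[
  \Lambda_-=\overline\Omega\cap\{\Im\tau\geq\tfrac12\},\qquad \Lambda=\Lambda_-\cup S\Lambda_-,
\]
and let $\Sigma$ be the closure of the complement of $\Lambda$ in the Riemann sphere. The set $\Lambda$ is a compact subset of $\mathbb{H}$. It lies in $|\Re\tau|\leq1$, because $S\Lambda_-$ lies in the disc $|\tau-i|\leq1$. Near $\rho$, it is the sector $|\arg\zeta|\leq2\pi/3$. We also have
\begin{equation}\label{eq:translates}
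  \Lambda_-\pm1\subset\Sigma,
\end{equation}
since the open sets $\{\pm\Re\tau>\frac12,\ |\tau\mp1|<1\}$ do not meet~$\Lambda$. On $S\Lambda_-$, we always use the continuation of $J$ by~$S$.

\begin{lemma}\label{le:J}
\leavevmode
\begin{itemize}
\item[(i)] We have $|J|<1$ on $\partial\Lambda$, except at the corners.
\item[(ii)] On $[-\frac12,\frac12]$, the function $|J|$ attains its maximum only at~$0$, and there are $\lambda,\nu>0$ with
\[
  \log\frac{J(\tau)}{J(0)}=-2\pi i\lambda\tau-\nu\tau^2+O(\tau^3),\qquad\tau\to0.
\]
\end{itemize}
\end{lemma}
\begin{proof}
For~(i), only the segment $\Im\tau=\frac12$ remains to be checked. We have $J=4\phi/(1+\phi)^2$, where $\phi$ maps $\Omega^*$ onto the unit disc and fixes~$0$. Since $\Omega^*$ contains the disc $|Q|<e^{\pi\sqrt3}$, Schwarz's lemma gives $|\phi|\leq e^{\pi-\pi\sqrt3}<1/9$ on that segment. Thus $|J|<9/16$ there.

For~(ii), consider the harmonic function $u=\Re(J'/J)$ on the left half of~$\Omega$. It is the derivative of $\log|J|$ with respect to $\Re\tau$. It vanishes on both vertical sides. It is positive on the arc from $\rho$ to~$i$, along which both $J$ and $\Re\tau$ increase. It is bounded below, since $J'/J=-2/(\tau-i)+O(1)$ near $i$ and $J'/J$ is bounded elsewhere. By the maximum principle, $u>0$. Together with $|J(-\bar\tau)|=|J(\tau)|$, this proves the first claim. On the imaginary axis, $\log(J/J(0))$ is real and has a positive derivative with respect to $\Im\tau$. So $\lambda>0$ and $\nu$ is real, and Hopf's lemma for $u$ at $0$ yields $\nu>0$.
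\end{proof}

The conditions~\eqref{eq:roots} are best expressed by periodizing the integrand. Let $K=\{i\}$ or $K=\Gamma$, and let $A$ be holomorphic in $\mathbb{H}\setminus K$. Define
\[
  G_A(v)=\oint A(\tau)e^{2\pi i\tau v}d\tau,\qquad
  R_A(\tau)=\oint\frac{A(\sigma)\,d\sigma}{e^{2\pi i(\tau-\sigma)}-1},\quad\tau\in\mathbb{C}\setminus(K+\mathbb{Z}).
\]
Both contours encircle~$K$, and the second one encloses no point of $\tau+\mathbb{Z}$. The function $R_A$ has period~$1$ and is bounded as $\Im\tau\to+\infty$. The geometric series gives
\begin{equation}\label{eq:fourier}
  R_A(\tau)=\sum_{j\geq1}G_A(j)e^{-2\pi ij\tau},\qquad\Im\tau<\sqrt3/2.
\end{equation}
For $\tau\in\mathbb{H}$ with $|\Re\tau|<1$, the residue theorem yields
\begin{equation}\label{eq:period}
  R_A(\tau)=A(\tau-1)+A(\tau)+A(\tau+1)+T_A(\tau).
\end{equation}
Here $T_A$ is the same integral as $R_A$, taken over a contour in $\mathbb{H}\setminus\Lambda$ that encloses $\Lambda$ and the points $\tau,\tau\pm1$, but no other point of $\tau+\mathbb{Z}$. This contour can be kept fixed locally, so $T_A$ is holomorphic in the whole half-strip.

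Near $\rho$, we write
\[
  \check F(\zeta)=\Big(\frac{\tau-\bar\rho}{\rho-\bar\rho}\Big)^{2-\kappa}F(\tau).
\]
The map $U\tau=-1/(\tau+1)$ acts by $\zeta\mapsto\omega\zeta$, and $U\tau-\bar\rho=(\tau-\bar\rho)(\rho+1)/(\tau+1)$. Moreover, $(-1)^{1+\varepsilon}((\rho+1)/i)^{\kappa-2}=-\mu$. If $A|S=A$, we can therefore express $A(\tau+1)$ by $A(U\tau)$, and~\eqref{eq:period} becomes
\begin{equation}\label{eq:local}
  \check R_A(\zeta)=\check A(\zeta)-\mu\check A(\omega\zeta)+\check Y_A(\zeta),
\end{equation}
where $Y_A(\tau)=A(\tau-1)+T_A(\tau)$ is holomorphic near~$\rho$.

Finally, put
\[
  R_k=R_{A_k},\qquad B_k=J^{-N}R_k.
\]
By \eqref{eq:roots} and~\eqref{eq:fourier}, $B_k$ is a holomorphic function of $Q\in\Omega^*$. It is also holomorphic across the open arc, including the point~$i$, since $R_k$ has a pole of order at most $2k+2$ there.

\section{The limit problems}\label{se:limits}

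The first two lemmas of this section describe the possible limits of $A_k$ and $B_k$ away from the corners.

\begin{lemma}\label{le:A}
Let $A$ be holomorphic in $\mathbb{H}\setminus\Gamma$, and suppose that it continues analytically across the open arc from either side. Suppose also that $A|S=A$, that $A=O(d^\beta)$ near the corners, and that $G_A(j)=0$ for all integers $j\geq1$. Then $G_A$ is a constant multiple of~$G$.
\end{lemma}
\begin{proof}
By~\eqref{eq:fourier} and analytic continuation, $R_A$ vanishes everywhere below the curve $\Gamma+\mathbb{Z}$. Let $F$ be its restriction to the region above this curve. By~\eqref{eq:period}, $R_A-A$ is holomorphic across the open arc. Hence $F=A^+-A^-$ there, where $A^\pm$ are the continuations of $A$ from above and below. Since $A^\pm|S=A^\mp$, we get $F|S=-F$. Furthermore, $F$ is periodic, bounded at $i\infty$, and $O(d^\beta)$ at the corners.

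The function $F_0=E_6^\varepsilon E_4^{-b}$ is periodic in the same region, and $F_0|S=-F_0$, because $6\varepsilon-4b=2-\kappa$. If $\varepsilon=1$, then $F|S=-F$ forces $F(i)=0$. So $F/F_0$ is a holomorphic function of the modular invariant $\mathsf{j}$ on the Riemann sphere without~$0$. It is $O(d^{b+\beta})=O(d^{-2})=O(|\mathsf{j}|^{-2/3})$ as $\mathsf{j}\to0$. Therefore $F=\alpha F_0$ for some constant~$\alpha$.

Let $0<\arg\zeta<2\pi/3$. Then $\zeta$ lies above $\Gamma+\mathbb{Z}$, while $\omega\zeta$ and $\omega^2\zeta$ lie below. Adding~\eqref{eq:local} at these three points, with weights $1,\mu,\mu^2$, we find
\begin{equation}\label{eq:three}
  \alpha\check F_0(\zeta)=(1-\mu^3)\check A(\zeta)+(\text{a function holomorphic at }0).
\end{equation}

Suppose that $b\notin\mathbb{Z}$, so that $\mu^3\neq1$. By~\eqref{eq:three} and analytic continuation, $A=H_1+(\tau-\rho)^{-b}H_2$ in a slit neighborhood of~$\rho$, with $H_1,H_2$ holomorphic at~$\rho$. By $A|S=A$, the analogous statement holds at $\rho+1$. Collapse the contour of $G_A$ onto $\Gamma$, except for two circles of radius $\eta$ around the corners. The circles contribute $\eta^{1-b}$ times a power series in $\eta$, which has no constant term. Thus $G_A=-\alpha G$.

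If $b$ is a positive integer, then $\mu^3=1$ and $F_0$ has a pole at~$\rho$, so~\eqref{eq:three} shows that $\alpha=0$. Hence $R_A=0$, and $A$ is meromorphic, with poles of order at most $p+2$ at the corners. By~\eqref{eq:local}, the principal part of $\check A$ contains only exponents congruent to $-p$ modulo~$3$. As $p\in\{1,2,3\}$, it is a multiple of $\zeta^{-p}$. By~\eqref{eq:period}, $A(\tau)+A(\tau+1)$ is holomorphic at~$\rho$. So $G_A(v)$ is a multiple of
\[
  (1-e^{2\pi iv})\operatorname*{Res}_{\tau=\rho}\,(\tau-\bar\rho)^{\kappa-2}\zeta^{-p}e^{2\pi i\tau v}.
\]
Substitute $\tau=-\frac12+\frac{\sqrt3}2\tau'$ and apply~\eqref{eq:laguerre}. The result is a multiple of $\sin(\pi v)e^{-\pi\sqrt3v}L_{p-1}(2\pi\sqrt3v)$. This is~$G$, since $p-1\equiv b-1\equiv-n\pmod3$.

It remains to treat $b=0$, that is, $\kappa=2$ and $\varepsilon=0$. The function
\[
  \log\frac{w-w(\rho)}{w+w(\rho)},
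\]
with the branch that vanishes at $w=\infty$, is odd in $w$ and has a non-zero constant jump across~$\Gamma$. Its transform is thus a multiple of~\eqref{eq:n4}, and it satisfies all hypotheses of the lemma. After subtracting a multiple of it from $A$, we may assume that $\alpha=0$. As before, the principal part of $\check A$ has order at most~$2$ and exponents divisible by~$3$. So $A$ has no singularities, and $G_A=0$.
\end{proof}

\begin{lemma}\label{le:B}
Let $B$ be a holomorphic function of $Q\in\Omega^*$ that continues analytically across the open arc, with $B|S=B$ there. If $B=O(d^\gamma)$ near the corners, and $B$ vanishes to order at least $r$ at $\tau=0$, then $B=0$.
\end{lemma}
\begin{proof}
The functions $J'/J$ and $1-J$ are holomorphic and free of zeros on $\Omega^*$, so we may define
\[
  B_0=(J'/J)^{1-\kappa/2}(1-J)^{(\kappa-4+2\varepsilon)/4}.
\]
This function continues across the open arc. It has order $1-\varepsilon$ at~$i$ and no zeros elsewhere. From $J'(S\tau)=\tau^2J'(\tau)$ we see that $(B_0|S)/B_0$ is constant, and letting $\tau\to i$ shows that the constant is~$1$. By~\eqref{eq:Jloc}, $|B_0|\asymp d^{\,b/2-3/4}$ at the corners.

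If $\varepsilon=0$, then $B|S=B$ forces $B(i)=0$. Hence $B/B_0$ is a holomorphic function of $J$ on the Riemann sphere without~$1$. As $J\to1$, it is $O(d^{\,3/4-3r/2})=O(|J-1|^{1/2-r})$. If $r=0$, it therefore vanishes identically. If $r\geq1$, it is a polynomial in $1/(J-1)$ of degree less than~$r$. Since $J$ is conformal at $\tau=0$, this polynomial has a zero of order~$r$, so it is zero.
\end{proof}

At distance $N^{-2/3}$ from a corner, \eqref{eq:Jloc} leads to a problem of Airy type.

\begin{lemma}\label{le:airy}
Let $a$ be an entire function such that, as $z\to\infty$,
\begin{align*}
  a(z)&=O(|z|^\beta), && -4\pi/3\leq\arg z\leq-2\pi/3,\\
  a(z)-\mu a(\omega z)&=O\big(|z|^\gamma|e^{\frac23z^{3/2}}|\big), && -4\pi/3\leq\arg z\leq0.
\end{align*}
Then $a=0$.
\end{lemma}
\begin{proof}
For $m=0,1,2$, put
\[
  \varphi_m(z)=\int_0^\infty t^{p+m}e^{zt-t^3/3}dt,\qquad\mu_m=\mu\omega^{m+1}.
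\]
In the first sector we have $\Re z\leq-|z|/2$, and so $\varphi_m(z)=O(|z|^{-p-m-1})$.

The difference $\varphi_m(z)-\mu_m\varphi_m(\omega z)$ is the integral of the same integrand from $e^{-2\pi i/3}\infty$ through $0$ to $+\infty$. For $z$ in the second sector, put $y=e^{2\pi i/3}z$ and $t=e^{-\pi i/3}s$. Then $\Re\sqrt y\geq|z|^{1/2}/2$, and we can move the path to the line $s=\sqrt y+iu$, $u\in\mathbb{R}$, through the saddle point. On this line, the exponent equals
\[
  \tfrac13s^3-ys=\tfrac23z^{3/2}-\sqrt y\,u^2-\tfrac i3u^3.
\]
It follows that, in the second sector,
\[
  \varphi_m(z)-\mu_m\varphi_m(\omega z)=O\big(|z|^{(p+m)/2-1/4}|e^{\frac23z^{3/2}}|\big).
\]

Consider the vectors
\[
  \mathbf a=\big(a(z),\mu a(\omega z),\mu^2a(\omega^2z)\big),\qquad
  \mathbf f_m=\big(\varphi_m(z),\mu_m\varphi_m(\omega z),\mu_m^2\varphi_m(\omega^2z)\big),
\]
and the entire function $\Delta=\det(\mathbf a,\mathbf f_l,\mathbf f_m)$, where $l\neq m$. Since $\mu_m^3=\mu^3$, we have $|\Delta(\omega z)|=|\Delta(z)|$. It thus suffices to estimate $\Delta$ for $-2\pi/3\leq\arg z\leq0$.

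Replace each vector $(x_0,x_1,x_2)$ by $(x_0-x_1,\,x_1,\,x_1-x_2)$, which preserves $|\Delta|$. The bounds for the second sector apply to the first entry at $z$, and to the third entry at $\omega z$. Their exponential factors are reciprocal, so they cancel in each term of the determinant. The bounds for the first sector apply to the middle entry. A term that contains the middle entry of $\mathbf a$ is therefore bounded by a power of $|z|$ with exponent
\[
  \beta+p+\tfrac12(l+m)-\tfrac12\leq-1.
\]
For the other terms the exponent is, up to interchanging $l$ and~$m$,
\[
  \gamma+\tfrac12(p+l)-\tfrac14-p-m-1\leq-\tfrac14.
\]
By Liouville's theorem, $\Delta=0$ for all $l\neq m$. The numbers $\mu_m$ are distinct, so $\mathbf f_0,\mathbf f_1,\mathbf f_2$ are linearly independent near $z=0$. Cramer's rule now gives $\mathbf a=0$.
\end{proof}

\section{Saddle point asymptotics for cusp forms}\label{se:saddle}

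If $r\geq1$, we need to produce the zero at $\tau=0$ that Lemma~\ref{le:B} requires. This is the only place where some indices $k$ are discarded. For $r=0$ the following lemma is vacuous, and we let $\mathcal N_\delta$ be the set of all positive integers.

\begin{lemma}\label{le:cusp}
For every $\delta>0$ there is a set $\mathcal N_\delta$ of lower density at least $1-\delta$ with the following property. If constant multiples of $B_k$ converge along a sequence in $\mathcal N_\delta$, uniformly in a neighborhood of $[-\frac12,\frac12]$, then the limit vanishes to order at least $r$ at $\tau=0$.
\end{lemma}
\begin{proof}
Let $r\geq1$. Then $\kappa=4b+2-6\varepsilon$ is even, $i^\kappa=(-1)^{1+\varepsilon}$, and the space of cusp forms of weight $\kappa$ for $\mathrm{SL}_2(\mathbb{Z})$ has dimension~$r$. Let $f=\sum_{l\geq1}a_l(f)e^{2\pi il\tau}$ be such a form. The differential $A_kf\,d\tau$ changes sign under~$S$, so its residue at $i$ vanishes. This means that $\sum_la_l(f)G_k(l)=0$. By~\eqref{eq:fourier}, we obtain
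\begin{equation}\label{eq:relation}
  \int_{-1/2+i/N}^{1/2+i/N}J(\tau)^NB_k(\tau)f(\tau)\,d\tau=0.
\end{equation}

We first find the asymptotics of
\[
  I_m(f)=\int_{-1/2+i/N}^{1/2+i/N}\Big(\frac{J(\tau)}{J(0)}\Big)^Nt^mf(\tau)\,d\tau,\qquad t=\sqrt N\tau,
\]
for fixed $m\geq0$. Below, $c$ denotes various positive constants. By Hecke's bounds, $a_l(f)=O(l^{\kappa/2})$, and $f=O(N^{\kappa/2})$ on the path. Part~(ii) of Lemma~\ref{le:J} gives
\[
  (J(\tau)/J(0))^N=e^{-2\pi i\lambda\sqrt Nt-\nu t^2}+O(N^{-1/2}e^{-c|t|^2})
\]
there. Up to an error $O(N^{\kappa/2-1})$, we may thus use the first term and integrate over the whole line $\Im\tau=1/N$. Insert $f(\tau)=\tau^{-\kappa}\sum_la_l(f)e^{-2\pi il/\tau}$. The Gaussian factor justifies termwise integration, and the substitution $t=\sqrt{l/\lambda}\,s$ yields
\begin{multline}\label{eq:Im}
  I_m(f)=N^{(\kappa-1)/2}\sum_{l\geq1}a_l(f)(l/\lambda)^{(m-\kappa+1)/2}\\
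  \times\int s^{m-\kappa}e^{-\nu ls^2/\lambda}e^{-2\pi i\sqrt{\lambda lN}(s+1/s)}ds+O(N^{\kappa/2-1}).
\end{multline}

The saddle points are $s=\pm1$. We use a fixed polygonal path in the double sector $\Re(s^2)\geq|s|^2/2$ that passes through $-1,0,1$ and has no horizontal segments. It runs in the upper half-plane for $0<|s|<1$ and in the lower half-plane for $|s|>1$, and it crosses the real axis at $\pm1$ at angles $\mp\pi/4$. On this path, $\Im(s+1/s)\leq-c|s\mp1|^2$ near $\pm1$, and $\Im(s+1/s)\leq-c(|s|+1/|s|)$ elsewhere. So the integral in~\eqref{eq:Im} is $O(N^{-1/4}e^{-c\sqrt l})$, uniformly in $l$ and~$N$. We may therefore apply Laplace's method term by term, and obtain
\begin{equation}\label{eq:Iasympt}
  I_m(f)=N^{\kappa/2-3/4}\big(P_m(f,\sqrt N)+o(1)\big),
\end{equation}
where
\[
  P_m(f,y)=\sum_{l\geq1}\sum_{\sigma=\pm1}a_l(f)\,u_l\,\big(\sigma\sqrt{l/\lambda}\big)^me^{-i\sigma(4\pi\sqrt{\lambda l}\,y+\pi/4)}
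\]
and $u_l=(l/\lambda)^{(1-\kappa)/2}(4\lambda l)^{-1/4}e^{-\nu l/\lambda}$.

Let $f_1,\dots,f_r$ be a basis of the cusp forms, and put
\[
  \Theta(y)=\det\big(P_m(f_j,y)\big)_{0\leq m<r,\ 1\leq j\leq r}.
\]
This is an exponential series with real frequencies, which converges absolutely and uniformly in every horizontal strip. We claim that one of its coefficients is non-zero.

To see this, consider the cusp forms whose coefficients vanish at all squarefree indices coprime to some integer~$M$, which may depend on the form. They constitute a subspace, and by finite dimensionality one $M$ works for all of them. The subspace is stable under the Hecke operators at the primes not dividing~$M$. If it were non-zero, it would contain a common eigenform of these operators. By the multiplicity one theorem~\cite{AtLe70}, such a form is a multiple of a normalized Hecke eigenform, which contradicts $a_1=0$. Consequently, there are distinct squarefree $l_1,\dots,l_r$ for which the matrix of the coefficients of $f_1,\dots,f_r$ at these indices is invertible.

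Expand $\Theta$ by the Cauchy--Binet formula, as a sum over sets of $r$ pairs $(l,\sigma)$. The set $\{(l_1,1),\dots,(l_r,1)\}$ contributes a non-zero term, by Vandermonde's determinant. No other set gives the same frequency, because the square roots of the squarefree integers are linearly independent over~$\mathbb{Q}$. This proves the claim.

The real translates of $\Theta$ form a normal family. Each limit of them is an exponential series whose coefficients have the same moduli as those of $\Theta$. It is thus not identically zero, and its zeros are isolated. By compactness, there is an $\eta>0$ such that the set where $|\Theta|<2\eta$ has measure at most $\delta$ in every real interval of length one. Since $\Theta'$ is bounded on $\mathbb{R}$ and $\sqrt{N+1}-\sqrt N\to0$, the set
\[
  \mathcal N_\delta=\{k:|\Theta(\sqrt{k+1})|\geq\eta\}
\]
has lower density at least $1-\delta$.

Now write the given multiples of $B_k$ as $\sum_{m=0}^rb_{k,m}\tau^m+O(\tau^{r+1})$. The coefficients and the implied constant are bounded. From \eqref{eq:relation} and~\eqref{eq:Iasympt}, estimating the remainder by absolute values, we get
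\[
  \sum_{m=0}^{r-1}b_{k,m}N^{-m/2}\big(P_m(f_j,\sqrt N)+o(1)\big)=O(N^{-r/2})+O(N^{1/4-(r+1)/2})
\]
for $1\leq j\leq r$. For large $k\in\mathcal N_\delta$, the matrix of this system has a bounded inverse. Hence $b_{k,m}=O(N^{(m-r)/2})\to0$ for $m<r$.
\end{proof}

\section{Estimates close to the corners}\label{se:corners}

We now normalize $g_k$ in a weighted supremum norm and show that this norm cannot concentrate at the corners. Arguments by rescaling in weighted spaces are a standard device in gluing problems; see, e.g.,~\cite{PaRi00}. Put
\[
  h=N^{-2/3},\qquad W(\tau)=1+d(\tau)/h,
\]
and multiply $g_k$ by a constant such that
\begin{equation}\label{eq:norm}
  \max\Big(\sup_\Sigma|\tilde A_k|W^{-\beta},\ \sup_{\overline\Omega}|B_k|W^{-\gamma}\Big)=1.
\end{equation}
By a collar of a set $Z$ we mean a set $\{\tau:\operatorname{dist}(\tau,Z)\leq\eta\,d(\tau)\}$, where $\eta>0$ is small and independent of~$k$. All implied constants below are independent of~$k$, too.

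\begin{lemma}\label{le:bounds}
There are collars $\Sigma^+$ of $\Sigma$ and $V$ of $\Gamma$, and a constant $c>0$, such that
\begin{align}
  A_k&=O(W^\beta+|J|^NW^\gamma)&&\text{on }\Lambda,\label{eq:b1}\\
  \tilde A_k&=O(W^\beta)&&\text{on }\Sigma^+,\label{eq:b2}\\
  R_k&=O(e^{-cW^{3/2}})&&\text{on }\Lambda_-\cap\Sigma^+,\label{eq:b3}\\
  R_k-A_k&=O(W^\beta)&&\text{on }\Lambda_-\cup V,\label{eq:b4}\\
  B_k-B_k|S&=O(e^{-cW^{3/2}})&&\text{on }V,\label{eq:b5}\\
  B_k&=O(W^\gamma)&&\text{on }\overline\Omega\cup V.\label{eq:b6}
\end{align}
Moreover, $Y_{A_k}=O(h^{-\beta})$ in a fixed neighborhood of~$\rho$.
\end{lemma}
\begin{proof}
On compact subsets of $\mathbb{H}\setminus\Lambda$, we have $A_k=O(h^{-\beta})$ by~\eqref{eq:norm}. Hence $T_{A_k}=O(h^{-\beta})$, locally uniformly, which gives the last claim. As $\beta<0$, we have $h^{-\beta}=O(W^\beta)$ everywhere.

By \eqref{eq:translates} and~\eqref{eq:period}, it follows that~\eqref{eq:b4} holds on $\Lambda_-$. Since $|R_k|\leq|J|^NW^\gamma$ there, we obtain~\eqref{eq:b1} on $\Lambda_-$, and then on $S\Lambda_-$ by $A_k|S=A_k$.

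By \eqref{eq:Jloc} and part~(i) of Lemma~\ref{le:J}, we have $\log|J|\leq-cd^{3/2}$ on $\Lambda\cap\Sigma^+$ for a sufficiently thin collar. As $Nd^{3/2}=(W-1)^{3/2}$, this implies \eqref{eq:b2} and~\eqref{eq:b3}.

If $V$ is thin enough, then $(V\cup SV)\pm1\subset\Sigma^+$, and so~\eqref{eq:b4} extends to $V\cup SV$. We may also assume that $\log|J|\geq cd^{3/2}$ on~$V$. With $D=R_k-A_k$, we have
\[
  B_k-B_k|S=J^{-N}(D-D|S),
\]
which proves~\eqref{eq:b5}. Finally, $S$ maps the part of $V$ above $\Gamma$ into $\Omega$, and so~\eqref{eq:b6} follows from \eqref{eq:b5} and~\eqref{eq:norm}.
\end{proof}

\begin{lemma}\label{le:compact}
Every sequence of indices in $\mathcal N_\delta$ that tends to infinity has a subsequence along which $h^\beta G_k$ converges, locally uniformly, to a constant multiple of $G$ that is not identically zero.
\end{lemma}
\begin{proof}
We pass to subsequences freely. By Lemma~\ref{le:bounds} and Montel's theorem, we may assume that, locally uniformly away from the corners,
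\[
  h^\beta\tilde A_k\to\tilde A,\qquad h^\beta(R_k-A_k)\to D,\qquad h^\gamma B_k\to B.
\]
The first limit holds in the interior of $\Sigma^+$, and the second in the interior of $\Lambda_-\cup V$. The third holds for $Q\in\Omega^*$ and in the interior of~$V$.

By \eqref{eq:b5}, \eqref{eq:b6} and Lemma~\ref{le:cusp}, the function $B$ satisfies the hypotheses of Lemma~\ref{le:B}. Hence $B=0$.

Put $A=(1-i\tau)^{\kappa-2}\tilde A$. By~\eqref{eq:b3}, we have $A=-D$ in the interior of $\Lambda_-\cap\Sigma^+$. This continues $A$ through $\Lambda_-$ and across the open arc, with the bound $O(d^\beta)$. The relation $A|S=A$ does the same from above. Integrating over a fixed contour around $\Lambda$, we see that $h^\beta G_k\to G_A$, locally uniformly. By~\eqref{eq:roots}, $G_A$ vanishes at all positive integers. So Lemma~\ref{le:A} shows that $G_A$ is a multiple of~$G$.

Suppose that $G_A=0$. Then all moments $\oint A(\tau)\tau^md\tau$ vanish, so $A$ extends holomorphically over~$\Gamma$. Thus $\tilde A$ is holomorphic on the whole sphere, and $\tilde A(-i)=0$ implies $\tilde A=0$. Choose points $\tau_k$ at which one of the two quantities in~\eqref{eq:norm} is at least~$\frac12$. Since $\tilde A=B=0$, we have $d(\tau_k)\to0$. If $\tau_k\to\rho+1$, we replace $\tau_k$ by $S\tau_k$ for the first quantity, and by $\tau_k-1$ for the second. We may thus assume that $\zeta_k=\zeta(\tau_k)\to0$, and that one of the following holds for all $k$, with some $c>0$:
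\begin{align}
  |A_k(\tau_k)|&\geq c(1+|\zeta_k|/h)^\beta,&&-4\pi/3\leq\arg\zeta_k\leq-2\pi/3;\label{eq:altA}\\
  |B_k(\tau_k)|&\geq c(1+|\zeta_k|/h)^\gamma,&&-4\pi/3\leq\arg\zeta_k\leq0.\label{eq:altB}
\end{align}
Here $B_k$ is extended periodically. We distinguish three cases.

First, let $|\zeta_k|/h$ be bounded. By~\eqref{eq:Jloc}, $J^N\to e^{\frac23z^{3/2}}$ for $\zeta=hz$. By \eqref{eq:b1} and~\eqref{eq:b2}, the functions $\check A_k(hz)$ are bounded on each compact subset of $\mathbb{C}$, so we may assume that they tend to an entire function $a(z)$. Since $h^{-\beta}\to0$, equation~\eqref{eq:local} shows that $\check R_k(hz)\to a(z)-\mu a(\omega z)$. By~\eqref{eq:norm}, the hypotheses of Lemma~\ref{le:airy} hold, and so $a=0$. This contradicts each of \eqref{eq:altA} and~\eqref{eq:altB}.

Second, let $|\zeta_k|/h\to\infty$, and suppose that~\eqref{eq:altA} holds. By~\eqref{eq:b2}, we may assume that
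\[
  (|\zeta_k|/h)^{-\beta}\check A_k(|\zeta_k|z)\to a(z)=O(|z|^\beta),\qquad z\neq0,
\]
in an open sector containing $-4\pi/3\leq\arg z\leq-2\pi/3$. By~\eqref{eq:altA}, $a\neq0$. Rescale~\eqref{eq:local} in the same way, on the ray $\arg z=-2\pi/3$. The left hand side tends to zero by~\eqref{eq:b3}, and the last term is $O(|\zeta_k|^{-\beta})=o(1)$. Hence $a(z)=\mu a(\omega z)$ on this ray. So $z^pa(z)$ takes equal values at corresponding points of the two boundary rays, and it defines a holomorphic function of $\xi=z^3$ on $\mathbb{C}\setminus\{0\}$. This function is $O(|\xi|^{-2/3})$ both at $0$ and at infinity, so all its Laurent coefficients vanish. This is a contradiction.

Third, let $|\zeta_k|/h\to\infty$, and suppose that~\eqref{eq:altB} holds. By~\eqref{eq:b6}, we may assume that
\[
  (|\zeta_k|/h)^{-\gamma}\check B_k(|\zeta_k|z)\to a(z)=O(|z|^\gamma),\qquad z\neq0,
\]
in an open sector containing $-4\pi/3\leq\arg z\leq0$. Again $a\neq0$. For $\tau\in\Gamma-1$ near $\rho$, periodicity and~\eqref{eq:b5} give
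\[
  \check B_k(\zeta)=-\mu\check B_k(\omega\zeta)+O(e^{-cW^{3/2}}),
\]
by the computation that led to~\eqref{eq:local}. Hence $a(e^{-4\pi i/3}z)=-\mu a(z)$ for $z>0$. Therefore $z^{3/4-p/2}a(z)$ defines a holomorphic function of $\xi=z^{3/2}$ on $\mathbb{C}\setminus\{0\}$. It is $O(|\xi|^{1/2})$ at $0$ and at infinity, so it vanishes identically. This last contradiction shows that $G_A\neq0$.
\end{proof}

Theorem~\ref{thm:main} now follows. Lemma~\ref{le:compact} shows that $G\neq0$; choose $v_0$ with $G(v_0)\neq0$. By the same lemma, $G_k(v_0)\neq0$ for all large $k\in\mathcal N_\delta$, and
\begin{equation}\label{eq:final}
  \frac{G(v_0)}{G_k(v_0)}\,G_k\to G,\qquad k\to\infty,\ k\in\mathcal N_\delta,
\end{equation}
locally uniformly. If $r=0$, this is part~(i). If $r\geq1$, we use that $\delta$ is arbitrary. For each~$j$, the indices $k$ for which the left hand side of~\eqref{eq:final} is undefined, or differs from $G$ by more than $1/j$ somewhere in $|v|\leq j$, form a set of density zero. A diagonal argument then gives part~(ii).

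\section{Conclusion}

Since~\eqref{eq:final} holds for every choice of the functions~\eqref{eq:gk}, no admissible $G_k$ vanishes at $v_0$ for large $k\in\mathcal N_\delta$. In case~(i) of the theorem, this shows that $g_k$ is unique up to a scalar for all large~$k$.

In case~(ii), the indices that we discard are those for which $\Theta(\sqrt{k+1})$ is small. For $n=24$, the function $\Theta$ is a cosine series whose coefficients involve Ramanujan's tau function. Near its zeros, the leading term of~\eqref{eq:Iasympt} no longer forces $B_k$ to be small at the origin. We do not know whether convergence can fail along such indices. To rule this out, one would apparently need a lower bound of Diophantine nature for the oscillating integrals of Section~\ref{se:saddle}.

Our results do not cover the sequences with double roots from~\cite{CoMi16}. There the larger roots are moved away from the radii $\sqrt{2j}$, and so the periodization~\eqref{eq:fourier} no longer encodes the vanishing conditions.

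\end{document}
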